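\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage[pdfpagemode=UseNone]{hyperref}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{lemma}{\indent Lemma}
\newtheorem{theorem}{\indent Theorem}
\newenvironment{myproof}[1][Proof]{\begin{proof}[\indent #1]}{\end{proof}}

\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfo}{\mathbf{0}}

\begin{document}

\title{\textbf{Translation Orders on Grids of Every Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

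\maketitle

\begin{abstract} A translation order on a grid in $\mathbb{Z}^d$ is a total order preserved by translations. Beluhov proved that every such order is induced by a linear function when $d = 3$. What happens for larger $d$? We determine exactly which grids have this property, and also exactly which grids have it when the linear function is allowed to make ties. The second result answers a question of Beluhov. For every grid, we then find how far a translation order can be from a linear one, up to a factor depending only on $d$. On the cube of side $n$ with $d \ge 4$, the answer is $\Theta(n^{d - 2})$ offsets. \end{abstract}

\section{Introduction} \label{intro}

A \emph{grid} of size $n_1 \times n_2 \times \cdots \times n_d$ is a product $S$ of $d$ integer intervals with $n_1$, $n_2$, $\ldots$, $n_d$ elements. We call these numbers the \emph{sides} of $S$, and we always assume that they are at least $2$. A strict total order $\prec$ on $S$ is a \emph{translation order} when the truth of $\bfa \prec \bfb$ is determined by the offset $\bfb - \bfa$.

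The order is \emph{weighted} when some linear function $f$ satisfies $f(\bfa) < f(\bfb)$ for all $\bfa \prec \bfb$. It is \emph{strongly unweighted} when no nonzero linear function satisfies even $f(\bfa) \le f(\bfb)$ for all $\bfa \prec \bfb$. This terminology is from Beluhov \cite{B}. On which grids do unweighted and strongly unweighted orders occur, and how different from the weighted ones can they be?

When all sides equal $2$, the question belongs to the theory of comparative probability. Kraft, Pratt, and Seidenberg \cite{KPS} showed that all translation orders on $\{0, 1\}^4$ are weighted, that $\{0, 1\}^5$ admits an unweighted one, and that $\{0, 1\}^6$ admits a strongly unweighted one. There is no strongly unweighted translation order on $\{0, 1\}^5$; see \cite{F} and \cite[Section 2]{EGS}. Similar questions for discrete simplices are studied in \cite{SS} and \cite{CMS}.

For general sides, all translation orders are weighted when $d = 2$, by a theorem of Ren and Huang which settled a conjecture of Bhattacharya. (See \cite[Section 3]{B}.) The main theorem of \cite{B} is that all translation orders on three-dimensional grids are weighted, too. The same paper gives an unweighted order of size $2 \times 2 \times 2 \times 3$ and a strongly unweighted one of size $3 \times 3 \times 3 \times 3$. It asks whether, for each $d \ge 4$, strongly unweighted orders occur on grids all of whose sides are arbitrarily large. Small examples do not settle this, since a translation order need not extend to a grid with longer sides.

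Our first two results complete the picture for all grids.

\begin{theorem} \label{wt} A $d$-dimensional grid admits an unweighted translation order if and only if $d \ge 4$ and its size is not $2 \times 2 \times 2 \times 2$. \end{theorem}

\begin{theorem} \label{st} A $d$-dimensional grid admits a strongly unweighted translation order if and only if $d \ge 4$ and its size, up to the order of the sides, is neither $2 \times 2 \times 2 \times 2 \times 2$ nor of the form $2 \times 2 \times 2 \times n$. \end{theorem}

In particular, the answer to Beluhov's question is yes. Three non-existence statements in these theorems are quoted from the work above: those for $d \le 3$, for $\{0, 1\}^4$, and for $\{0, 1\}^5$. Everything else is proved in Sections \ref{con} and \ref{thin}.

We turn to the quantitative question. Two translation orders \emph{disagree} on the offset $\bfu$ when they compare $\bfa$ and $\bfa + \bfu$ differently. The \emph{defect} of a translation order is the least number of pairs $\pm\bfu$ on which it disagrees with a weighted order. Let $\Delta(S)$ be the greatest defect of a translation order on $S$. Thus the main theorem of \cite{B} says that $\Delta(S) = 0$ when $d = 3$. Our main result gives the order of magnitude of $\Delta(S)$ whenever it is nonzero.

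\begin{theorem} \label{dt} Let $S$ be a grid with $d \ge 4$ and sides $n_1 \le n_2 \le \cdots \le n_d$, of size other than $2 \times 2 \times 2 \times 2$. Set \[E(S) = \begin{cases} |S|/(n_1n_3) & \text{if } n_3 \ge 3,\\ |S|/n_4 & \text{if } n_3 = 2. \end{cases}\] Then $E(S)/100 \le \Delta(S) \le C_dE(S)$, where $C_d$ depends only on $d$. \end{theorem}

For a large cube of side $n$, this is $\Theta(n^{d - 2})$ out of a total of $\Theta(n^d)$ offsets. The exponent has a geometric explanation:

\begin{theorem} \label{ft} Let $d \ge 4$. Every translation order on a $d$-dimensional grid agrees with some weighted order on all offsets outside of at most $C'_d$ affine subspaces of codimension two, where $C'_d$ depends only on $d$. \end{theorem}

By Theorem \ref{dt}, codimension two cannot be replaced with codimension three. The lower bound of Theorem \ref{dt} comes from the constructions in Section \ref{con}. We prove Theorem \ref{ft} in Section \ref{ubi}, and we finish the upper bound of Theorem \ref{dt} in Section \ref{ubii}. Some remaining questions are collected in Section \ref{further}.

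\section{Initial Observations} \label{init}

Throughout, linear functions are homogeneous, $[a; b]$ denotes an integer interval, and the constants implied by $O$ depend only on $d$. We write $m_i = n_i - 1$, so that the set of offsets of $S$ is $D = [-m_1; m_1] \times \cdots \times [-m_d; m_d]$.

We use the standard encoding of orders by colourings. Given a translation order, colour the offset $\bfb - \bfa$ black when $\bfa \prec \bfb$ and white when $\bfa \succ \bfb$. The origin stays uncoloured. By \cite[Section 2]{B}, the colourings which arise in this way are exactly those which obey two rules. The \emph{antisymmetry} rule requires $\bfu$ and $-\bfu$ to have different colours. The \emph{triangle} rule forbids three black points, not necessarily distinct, with sum $\bfo$. We call such colourings \emph{valid}.

In a valid colouring, a sum of two points of the same colour has that colour too, provided that it lies in $D$. In particular, the positive integer multiples of $\bfu$ in $D$ have the colour of $\bfu$.

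An order is weighted if and only if some linear function is positive on all black points. It is strongly unweighted if and only if no nonzero linear function is nonnegative on all of them.

We call a set of black points \emph{enveloping} when its convex hull contains the origin. (Unlike \cite{B}, we do not require it to be minimal.) The \emph{packing number} of an order is the greatest number of pairwise disjoint enveloping sets. No linear function is positive on all points of an enveloping set, and so the defect is at least the packing number.

There are two easy ways to raise the dimension of an example.

\begin{lemma} \label{lift} Suppose that $S$ admits a translation order with packing number $P$.

(a) The grid obtained by adding a new side $n$ admits one with packing number at least $nP$.

(b) If a side of $S$ equals $3$, the grid obtained by replacing it with two sides equal to $2$ admits one with packing number at least $P$.

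In both cases, if the old order is strongly unweighted, then so is the new one. \end{lemma}

\begin{myproof} (a) Give $(\bfu, j)$ the colour of $\bfu$ when $\bfu \neq \bfo$, and make $(\bfo, j)$ black when $j > 0$ and white when $j < 0$. This is the colouring of a lexicographic order, so it is valid. Each enveloping set $Q$ yields $n$ disjoint enveloping sets $Q \times \{j, -j\}$, with $0 \le j < n$.

Suppose that the old order is strongly unweighted, and that a linear function $f$ is nonnegative on the new black points. Then $f(\bfu, 0)$ vanishes identically. Since $(\bfu, 1)$ and $(\bfu, -1)$ are both black for a black $\bfu$, we get $f = 0$.

(b) Let the side equal to $3$ be the last one. For $i, j \in [-1; 1]$, give $(\bfu, i, j)$ the colour of $(\bfu, i + j)$. When the latter point is the origin, colour by the sign of $i$. This is valid for the same reason. The linear map $(\bfu, k) \mapsto (\bfu, k/2, k/2)$ sends each old point to the centroid of the new points lying over it. Hence the new points lying over an enveloping set form an enveloping set.

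Suppose again that the old order is strongly unweighted and $f$ is nonnegative on the new black points. By the same averaging, $f(\bfu, k/2, k/2)$ vanishes identically. So $f$ is a multiple of $i - j$. But $(\bfo, 1, 0)$ and $(\bfo, 0, 1)$ have the same colour, and thus $f = 0$. \end{myproof}

\section{Constructions} \label{con}

Our examples are four-dimensional. They are coloured lexicographically, except near one corner of the layer with last coordinate $1$, and at the opposite points.

Let $B$ be the set of offsets of a three-dimensional grid, with a valid colouring. We call $W \subseteq B$ \emph{admissible} when it has the following two properties:

(i) If $\bfw \in W$, $\bfv \in B$, and $\bfw - \bfv$ is a black point of $B$, then $\bfv \in W$.

(ii) No sum of two points of $W$, equal or distinct, lies in $B$.

\begin{lemma} \label{layer} Let $W$ be admissible and $\ell \ge 1$. Colour $B \times [-\ell; \ell]$ as follows. The point $(\bfv, 0)$ gets the colour of $\bfv$. For $j \ge 1$, the point $(\bfv, j)$ is white if $j = 1$ and $\bfv \in W$, and black otherwise. The remaining points are coloured by antisymmetry. Then this colouring is valid. \end{lemma}

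\begin{myproof} The last coordinate of a black point is at least $-1$. So the last coordinates of three black points with sum $\bfo$ must be $0$, $0$, $0$, or $-1$, $0$, $1$, or $-1$, $-1$, $2$. The first option contradicts the validity of the colouring of $B$. In the second one, the points are $(-\bfw, -1)$, $(\bfw - \bfv, 0)$, $(\bfv, 1)$ with $\bfw \in W$ and $\bfv \notin W$, contrary to (i). In the third one, two points of $W$ have their sum in $B$, contrary to (ii). \end{myproof}

The freedom we exploit is that (i) imposes nothing when $\bfw - \bfv$ falls outside of $B$. To describe $W$, we measure from a corner. When $B = [-m; m] \times [-m'; m'] \times [-k; k]$, we write \[\langle x, y, z \rangle = (x - m, y - m', z - k).\] So $x$, $y$, $z$ are nonnegative for all points $\langle x, y, z \rangle$ of $B$.

\begin{lemma} \label{small} Let $m' \ge 2$ and $m, k, \ell \ge 1$. The grid with sides $m + 1$, $m' + 1$, $k + 1$, $\ell + 1$ admits a translation order with packing number at least $\lceil m/2 \rceil$. If $m \ge 2$, this order is strongly unweighted. \end{lemma}

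\begin{myproof} Make $(x, y, z) \in B$ black when the first nonzero number among $2y + 3z$, $x$, $z$ is positive. Let $r = \lceil m/2 \rceil - 1$, so that $2r + 1 \le m$, and set \[W = \{\langle x, 0, 0 \rangle \mid 0 \le x \le m + r\} \cup \{\langle x, 1, 0 \rangle \mid 0 \le x \le r\}.\]

Property (ii) holds since a sum of two points of $W$ has third coordinate $-2k$. For (i), let $\bfw = \langle x', y', 0 \rangle$ and $\bfv = \langle x, y, z \rangle$. As $\bfw - \bfv$ is black, $2y + 3z \le 2y' \le 2$. So $z = 0$ and $y \le y'$. If $y = y'$, then $x < x'$. Otherwise $y = 0$ and $y' = 1$, and $\bfw - \bfv \in B$ gives $x \le x' + m \le r + m$. Either way, $\bfv \in W$.

Apply Lemma \ref{layer}. For each $0 \le i \le r$, the four points \[(\langle m + r + 1 + i, 0, 0 \rangle, 1), \quad -(\langle i, 1, 0 \rangle, 1), \quad (i - m, -1, 1, 0), \quad (-r - 1 - i, 2, -1, 0)\] are black and sum to $\bfo$. These $r + 1$ quadruples are pairwise disjoint.

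Now let $m \ge 2$. Take the first two points of one quadruple, whose sum is $(m + r + 1, -1, 0, 0)$, together with the black points $(-m, -1, 1, 0)$, $(-m, 2, -1, 0)$, $(1, 0, 0, 0)$. With the positive coefficients $1$, $1$, $1$, $1$, $m - r - 1$, these five points sum to $\bfo$. So a linear function which is nonnegative on all of them vanishes on all of them. Since they span $\mathbb{R}^4$, that function is zero. \end{myproof}

Lemmas \ref{lift} and \ref{small} yield all existence statements of Theorems \ref{wt} and \ref{st}. Indeed, let $d \ge 4$. By Lemma \ref{lift}(a), it is enough to find an example on a grid formed by some of the sides of $S$. Lemma~\ref{small} gives an unweighted order when some side is at least $3$, and a strongly unweighted one when two sides are. Applying Lemma \ref{lift}(b) to the size $n \times 3 \times 2 \times 2$, we get an unweighted order of size $n \times 2 \times 2 \times 2 \times 2$ for all $n \ge 2$, which is strongly unweighted when $n \ge 3$. A second application, with $n = 3$, gives a strongly unweighted order on $\{0, 1\}^6$. This covers all cases, and so Theorem~\ref{wt} is proved.

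When three sides are long, we can make the enveloping quadruples vary in two directions.

\begin{lemma} \label{large} Let $m, m' \ge k \ge 10$ and $\ell \ge 1$. The grid with sides $m + 1$, $m' + 1$, $k + 1$, $\ell + 1$ admits a translation order with packing number at least $(m + 1)(k + 1)/100$. \end{lemma}

\begin{myproof} Make $(x, y, z) \in B$ black when the first nonzero number among $y + z$, $x/m + z/k$, $z$ is positive. Call $y + z$ the \emph{level} of $\langle x, y, z \rangle$, and $x/m + z/k$ its \emph{height}. Set $s = \lfloor k/10 \rfloor$. Let $W$ consist of the points of $B$ of level less than $s$, those of level $s$ and height at most $3/2$, and those of level $s + 1$ and height at most $1/4$.

A sum of two points of $W$ has third coordinate at most $2(s + 1) - 2k < -k$, which gives (ii). Suppose that $\bfw$ and $\bfv$ violate (i). The level of $\bfv$ is at most that of $\bfw$, and in the case of equality so is its height. Since $\bfv \notin W$, the only possibility is that $\bfw$ has level $s + 1$ and height at most $1/4$, while $\bfv$ has level $s$ and height greater than $3/2$. Write $\bfv = \langle x, y, z \rangle$ and $\bfw = \langle x', y', z' \rangle$. Then $z \le k/10$, and so $x > 7m/5$, while $x' \le m/4$. This contradicts $\bfw - \bfv \in B$.

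Apply Lemma \ref{layer}, and let $X = \lfloor 3m/2 \rfloor + 1$. For all integers $0 \le i \le m/10$ and $0 \le j \le s$, the four points \begin{gather*} (\langle X + i, s - j, j \rangle, 1), \qquad -(\langle i, s + 1 - j, j \rangle, 1),\\ (i - m, k - j, 1 - k + j, 0), \qquad (m - X - i, 1 - k + j, k - 1 - j, 0) \end{gather*} lie in $D$ and sum to $\bfo$. The first two are black by the definition of $W$. The third one has $y + z = 1$. The fourth one has $y + z = 0$ and $x/m + z/k \ge 3/10 - 1/m - 1/k > 0$. So all four are black. These quadruples are pairwise disjoint, and there are at least $(m + 1)(k + 1)/100$ of them. \end{myproof}

We can now deduce the lower bound of Theorem \ref{dt}. Suppose first that $n_3 \ge 3$, and take $(m, m', k, \ell) = (m_4, m_3, m_2, m_1)$. On the grid formed by the four smallest sides we get packing number at least $n_2n_4/100$, by Lemma \ref{large} when $n_2 \ge 11$ and by Lemma \ref{small} otherwise. Lemma~\ref{lift}(a) multiplies this by the remaining sides, and gives $\Delta(S) \ge |S|/(100n_1n_3)$.

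If $n_3 = 2$ and $n_4 \ge 3$, we use Lemma \ref{small} with $m' = m_4$ and $m = k = \ell = 1$ in the same way, to get $\Delta(S) \ge |S|/(8n_4)$. Finally, if $n_4 = 2$, then $d \ge 5$. Lemmas \ref{small} and \ref{lift}(b) give packing number at least $n_5/4$ for the size $n_5 \times 2 \times 2 \times 2 \times 2$, and hence $\Delta(S) \ge |S|/64$.

\section{Grids with One Long Side} \label{thin}

Here, we finish the proof of Theorem \ref{st} by showing that no translation order of size $2 \times 2 \times 2 \times n$ is strongly unweighted.

We first describe the valid colourings of $T = [-1; 1]^3$. After reflecting and permuting the axes, we can assume that the basis vectors $\bfa$, $\bfb$, $\bfc$ are such that $\bfa$, $\bfb - \bfa$, $\bfc - \bfb$ are black. We make a list of the thirteen black points. It begins with three linearly independent \emph{generators}. Each later point comes with one or more \emph{splittings} into two earlier ones, which we show in brackets.

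If $\bfc - \bfa - \bfb$ is black, the generators are $\bfa$, $\bfb - \bfa$, $\bfc - \bfa - \bfb$, and they are followed by \begin{gather*} \bfb = [\bfa] + [\bfb - \bfa], \qquad \bfc - \bfb = [\bfa] + [\bfc - \bfa - \bfb],\\ \bfc - \bfa = [\bfb] + [\bfc - \bfa - \bfb] = [\bfb - \bfa] + [\bfc - \bfb]. \end{gather*} Otherwise, the generators are $\bfa + \bfb - \bfc$, $\bfb - \bfa$, $\bfc - \bfb$, and they are followed by \begin{gather*} \bfa = [\bfa + \bfb - \bfc] + [\bfc - \bfb], \qquad \bfc - \bfa = [\bfb - \bfa] + [\bfc - \bfb],\\ \bfb = [\bfa] + [\bfb - \bfa] = [\bfa + \bfb - \bfc] + [\bfc - \bfa]. \end{gather*} In both cases, the list ends with \begin{align*} \bfa - \bfb + \bfc &= [\bfa] + [\bfc - \bfb],\\ \bfc &= [\bfa] + [\bfc - \bfa] = [\bfb] + [\bfc - \bfb] = [\bfb - \bfa] + [\bfa - \bfb + \bfc],\\ \bfa + \bfb &= [\bfa] + [\bfb],\\ \bfa + \bfc &= [\bfa] + [\bfc] = [\bfa + \bfb] + [\bfc - \bfb],\\ \bfb + \bfc &= [\bfb] + [\bfc] = [\bfa + \bfb] + [\bfc - \bfa] = [\bfa + \bfc] + [\bfb - \bfa],\\ \bfb + \bfc - \bfa &= [\bfb] + [\bfc - \bfa] = [\bfc] + [\bfb - \bfa],\\ \bfa + \bfb + \bfc &= [\bfb] + [\bfa + \bfc] = [\bfc] + [\bfa + \bfb]. \end{align*}

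We have left out some decompositions on purpose, and ``splitting'' will refer only to those shown. For each splitting $\bfw = [\bfu] + [\bfv]$, we call $\{\bfu, \bfv, -\bfw\}$ and $\{-\bfu, -\bfv, \bfw\}$ \emph{listed triples}. Three facts can be read off the list.

(L1) Any two splittings of the same point have the form $[\bfx + \bfy] + [\bfz]$ and $[\bfx] + [\bfy + \bfz]$, where $[\bfx] + [\bfy]$ and $[\bfy] + [\bfz]$ are splittings as well.

(L2) Every triple with sum $\bfo$ whose points have one or two nonzero coordinates each is listed. (There are ten of these up to sign.)

(L3) Every point with three nonzero coordinates lies in two listed triples which contain, up to sign, two different basis vectors.

The conditions in the next lemma are of the kind used by Shi \cite{Sh} to describe the alcoves of affine Weyl groups.

\begin{lemma} \label{floor} Let $s$ be an integer-valued function on the black points of $T$ such that $s(\bfw) - s(\bfu) - s(\bfv) \in \{0, 1\}$ for every splitting $\bfw = [\bfu] + [\bfv]$. Then some linear function $g$ satisfies $s \le g \le s + 1$ on all black points. \end{lemma}

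\begin{myproof} Let $\mu = s + 1/2$ on the black points, and extend it by $\mu(-\bfu) = -\mu(\bfu)$. The sum of $\mu$ over each listed triple is $\pm 1/2$. We seek a linear $g$ with $|g - \mu| \le 1/2$.

Let $g_0$ be the linear function which agrees with $\mu$ on $\bfa$, $\bfb$, $\bfc$. Consider the twelve points with exactly two nonzero coordinates. By (L2), the odd function $\mu - g_0$ takes the values $\pm 1/2$ on them, and it is not constant on any three of them with sum $\bfo$. These twelve points are the differences between the four points $\bfo$, $\bfa + \bfb$, $\bfa + \bfc$, $\bfb + \bfc$. So the sign of $\mu - g_0$ defines a tournament on the four points with no cyclic triangle; i.e., a total order. The four points are affinely independent, and hence some linear function $\psi$ has the same sign as $\mu - g_0$ on all twelve differences.

Rename the basis vectors $\bfx$, $\bfy$, $\bfz$ so that $|\psi(\bfx)| > |\psi(\bfy)| > |\psi(\bfz)|$. There are no ties, as $\psi$ is nonzero on the twelve points. Let $g$ agree with $g_0$ on $\bfy$ and $\bfz$, and let $g(\bfx) - g_0(\bfx)$ be $\pm 1/2$, with the sign of $\psi(\bfx)$. Then $g = \mu$ on all of $\pm\bfy$, $\pm\bfz$, $\pm\bfx \pm \bfy$, $\pm\bfx \pm \bfz$. By (L2) and (L3), every other nonzero point of $T$ forms a listed triple with two of these. So $|g - \mu| = 1/2$ at every such point. \end{myproof}

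\begin{lemma} \label{weak} For every valid colouring of $D = T \times [-m; m]$, some nonzero linear function is nonnegative on all black points. \end{lemma}

\begin{myproof} We can assume that $(\bfo, 1)$ is black. Give $\bfu \in T$ the colour of $(\bfu, 0)$, and form the list above. For a black $\bfu$, let $t(\bfu)$ be the greatest $j \in [0; m]$ such that $(\bfu, -j)$ is black. Then $(\bfu, j) \in D$ is black exactly when $j \ge -t(\bfu)$. For each splitting $\bfw = [\bfu] + [\bfv]$, we have \[\min\{m, t(\bfu) + t(\bfv)\} \le t(\bfw) \le t(\bfu) + t(\bfv) + 1.\] The first inequality follows by adding two black points. If the second one failed, the white points $(\bfu, -t(\bfu) - 1)$ and $(\bfv, -t(\bfv) - 1)$ would have a black sum.

Call $\bfw$ \emph{regular} when all of its splittings satisfy $t(\bfu) + t(\bfv) < m$. The generators are regular, and so are all points with $t(\bfw) < m$. In particular, both parts of a splitting of a regular point are regular.

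We define $s$ by going down the list. If $\bfw$ is regular, let $s(\bfw) = t(\bfw)$. Otherwise, let $s(\bfw)$ be the maximum of $s(\bfu) + s(\bfv)$ over the splittings of $\bfw$. The hypothesis of Lemma \ref{floor} holds at the regular points by the displayed inequalities. It holds at the other ones by induction. Indeed, for two splittings as in (L1), each of the two sums exceeds $s(\bfx) + s(\bfy) + s(\bfz)$ by $0$ or $1$, and so the sums differ by at most $1$.

Take $g$ from Lemma \ref{floor}. We have $t \le g \le t + 1$ on the regular points. An irregular point $\bfw$ has a splitting with $t(\bfu) + t(\bfv) \ge m$, and so, by induction, $g(\bfw) = g(\bfu) + g(\bfv) \ge m = t(\bfw)$. Thus $g \ge t$ everywhere, and $g \le t + 1$ wherever $t < m$. It follows that $g(\bfu) + j$ is nonnegative at the black points $(\bfu, j)$ of $D$ and nonpositive at the white ones. \end{myproof}

This completes the proof of Theorem \ref{st}.

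\section{Upper Bounds I} \label{ubi}

Here, we prove Theorem \ref{ft}. For this section and the next one, fix an unweighted translation order on a grid with $d \ge 4$ and sides $n_1 \le n_2 \le \cdots \le n_d$.

Let $K$ be the convex hull of $D$. It is the unit ball of the norm $\|\bfx\| = \max_i |x_i|/m_i$. We call $\bfx$ \emph{short} when $\|\bfx\| \le 1/d$.

Our first tool is the Steinitz lemma, in the form due to Grinberg and Sevast'yanov \cite{GS}: For any norm on $\mathbb{R}^d$, a finite sequence of vectors of norm at most $1$ with sum $\bfo$ can be rearranged so that all partial sums have norm at most $d$. It was applied to a related problem about sums in a box in \cite{BMMP}.

\begin{lemma} \label{short} Some linear function $f$, injective on $\mathbb{Z}^d$, is positive on all short black points. \end{lemma}

\begin{myproof} Suppose that the short black points form an enveloping set. Then the origin is a rational convex combination of them, and so some nonempty sequence of them has sum $\bfo$. Rearrange it so that all partial sums lie in $D$. By induction, all nonempty partial sums are black. This is absurd for the last one. So some linear function is positive on the short black points, and a small perturbation makes its coefficients linearly independent over $\mathbb{Q}$. \end{myproof}

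Fix such an $f$. A \emph{step} is a short integer vector on which $f$ is positive. Every step is black. So, if we start from a black point or from the origin and move by steps within $D$, then all points we arrive at are black.

Cut $K$ into $(2d)^d$ congruent closed boxes homothetic to it, which we call \emph{cells}. Any two points of one cell have a short difference. Hence, within each cell, the black points are the integer points where $f$ exceeds some threshold, and the white points are those where it is below some threshold.

We call a polytope in $K$ \emph{black} when all of its integer points are black, and similarly for \emph{white}. We have just seen that the convex hull of some black points in one cell is a black polytope, and that the same holds for white.

Our second tool is Khinchin's flatness theorem. A \emph{flat} will be an affine subspace of positive dimension spanned by integer points. A polytope $X$ in a flat $F$ is \emph{$N$-thin} in $F$ when some nonconstant affine function on $F$, with integer values at the integer points, varies by at most $N$ over $X$. In that case, the integer points of $X$ lie in at most $N + 1$ hyperplanes of $F$. Also, every translate of $\lambda X$ with $\lambda > 0$, in $F$ or in a parallel flat, is then $\lambda N$-thin. The flatness theorem (see \cite{KL}) provides a constant $\omega = \omega(d) \ge 1$ such that every polytope in $F$ without integer points is $\omega$-thin in $F$. (If the polytope is not full-dimensional in $F$, apply the theorem to a small neighbourhood of it.)

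Let $M = 4d\omega$. The following lemma is the key to our argument.

\begin{lemma} \label{key} Let $X$ be a black polytope in a flat $F$. Suppose that $F$ contains a white point $\bfw$ with $f(\bfw) > \max_X f$. Then $X$ is $M$-thin in $F$. \end{lemma}

\begin{myproof} Suppose not. Let $r = 4d$, and let $\bfb$ minimise $f$ over $X$. For each $0 \le i < r$, the polytope $(X + i\bfw + (r - 1 - i)\bfb)/r$ lies in $K \cap F$ by convexity, and it is not $\omega$-thin. So it contains an integer point \[\bfz_i = (\bfx_i + i\bfw + (r - 1 - i)\bfb)/r, \qquad \bfx_i \in X.\] With $\bfx_r = \bfb$, the same formula gives $\bfz_r = \bfw$. Each difference \[\bfz_{i + 1} - \bfz_i = ((\bfx_{i + 1} - \bfb) + (\bfw - \bfx_i))/r\] has norm at most $4/r = 1/d$, and $f$ is positive on it. So it is a step. But $\bfz_0$ lies in $X$, and hence it is black. Thus $\bfw$ is black, too, a contradiction. \end{myproof}

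Since our order is unweighted, the maximum $t$ of $f$ over the white points is positive. Consider the slab $Z = \{\bfx \in K \mid |f(\bfx)| \le t\}$. Outside of $Z$, the colours are given by the sign of $f$.

\begin{lemma} \label{slab} There are a linear function $\varphi$ with $\varphi(\mathbb{Z}^d) = \mathbb{Z}$ and an integer $J$ with $2d \le J = O(1)$ such that $|\varphi| \le J$ on $Z$. \end{lemma}

\begin{myproof} Let $\bfw$ be white with $f(\bfw) = t$. All points of $(2\bfw + Z)/(3d)$ are short, and their values under $f$ lie between $t/(3d)$ and $t/d$. So this polytope is black, and by Lemma \ref{key} it is $M$-thin in $\mathbb{R}^d$. Hence $Z$ is $3dM$-thin. Since $Z$ contains the origin, we can take $J = \lceil 3dM \rceil$. \end{myproof}

For an integer $j$, let $F_j$ be the flat $\varphi = j$. So far, we know that $f$ gives the correct colours outside of $O(1)$ of these hyperplanes. To gain one more dimension, we adjust $f$ by a multiple of $\varphi$.

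Call a polytope in $K \cap F_1$ \emph{fat} when it is not $4dM$-thin in $F_1$. Set \[\alpha = \sup\{\min\nolimits_X f \mid X \text{ is fat and white}\}, \qquad \beta = \inf\{\max\nolimits_X f \mid X \text{ is fat and black}\},\] where $\sup \varnothing = -\infty$ and $\inf \varnothing = +\infty$. A fat white polytope contains a white point, and so Lemma~\ref{key} shows that $\alpha \le \beta$. Let $\theta$ be the real number nearest to $0$ with $\alpha \le \theta \le \beta$, and let $g = f - \theta\varphi$.

For a sufficiently small $\varepsilon > 0$, the function $g + \varepsilon f$ defines a weighted order. It colours $D$ by the sign of $g$, and by the sign of $f$ where $g$ vanishes. We call a point of $D$ \emph{wrong} when this differs from its actual colour. The set of wrong points is symmetric across the origin.

\begin{lemma} \label{near} For $0 \le j \le J$, the wrong points of $F_j$ lie in $O(1)$ hyperplanes of $F_j$. \end{lemma}

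\begin{myproof} Let $j \ge 1$ first. Since $f$ is injective, $g$ vanishes on at most one integer point of $F_j$, and we can ignore that point. Fix a cell. Let $Y$ be the convex hull of the white points of $F_j$ in this cell with $g > 0$, if there are any. Then $Y$ is white. So is $Y/j \subseteq K \cap F_1$, because an integer point $\bfy$ of it has the same colour as $j\bfy$. Over $Y/j$, the minimum of $f$ exceeds $\theta \ge \alpha$. Thus $Y/j$ is not fat, and $Y$ is $4dMj$-thin. The black points with $g < 0$ are handled in the same way, using $\theta \le \beta$. There are $O(1)$ cells, and the claim follows.

On $F_0$, we have $g = f$. If $F_0$ contains a wrong point, then by symmetry it contains a white point with $f > 0$. By Lemma \ref{key}, the black points of $F_0$ with $f < 0$ in any one cell then have an $M$-thin convex hull. The wrong points of $F_0$ are these points and their negatives. \end{myproof}

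\begin{lemma} \label{far} For $j > J$, there are no wrong points in $F_j$. \end{lemma}

\begin{myproof} Suppose that $\bfx \in F_j$ is wrong. It lies outside of $Z$, and so $f(\bfx)$ and $g(\bfx)$ must have strictly opposite signs. In particular, $\theta \neq 0$. Swapping the colours and negating $f$ if needed, we can assume that $\theta > 0$. Then $\theta = \alpha$. The point $\bfz = \bfx/j$ lies in $F_1$, and it satisfies $\|\bfz\| \le 1/(2d)$ and $0 < f(\bfz) < \alpha$.

By the definition of $\alpha$, there is a fat white polytope $X$ with $\min_X f > f(\bfz)$. Let $\bfb$ and $\bfc$ minimise and maximise $f$ over $X$, and let $\delta = f(\bfc) - f(\bfb)$. By the flatness theorem, $(X + \bfc)/2 \subseteq X$ contains an integer point $\bfw$. It is white, and $f(\bfw) \ge f(\bfb) + \delta/2$.

Now consider $Y = \bfz + (X - \bfb)/(4d) \subseteq F_1$. Its points are short, and their values under $f$ lie between $f(\bfz) > 0$ and $f(\bfz) + \delta/(4d) < f(\bfw)$. So $Y$ is black, and by Lemma \ref{key} it is $M$-thin. This contradicts the fatness of $X$. \end{myproof}

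Lemmas \ref{near} and \ref{far} prove Theorem \ref{ft}.

They also give $O(|S|/(n_1n_3))$ as a bound on the defect whenever $\varphi$ involves some coordinate $x_i$ with $i \ge 3$. Indeed, a hyperplane of $F_j$ is then cut out by one further equation which does not involve $x_i$, but does involve some other coordinate $x_{i'}$. Its points are determined by the remaining $d - 2$ coordinates. So it contains $O(|S|/(n_in_{i'}))$ points of $D$, and $n_in_{i'} \ge n_1n_3$.

\section{Upper Bounds II} \label{ubii}

Two cases of the upper bound in Theorem \ref{dt} remain. In the first one, $n_3 = 2$, and we set $k = 3$. In the second one, $n_3 \ge 3$ and $\varphi$ depends only on $x_1$ and $x_2$, and we set $k = 2$.

Write $D = D' \times D''$, where $D'$ accounts for the first $k$ coordinates, and let $m = m_{k + 1}$. If $m = O(1)$, then $|D| = O(E(S))$ and there is nothing to prove. So we assume that $m$ is sufficiently large in terms of $d$.

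Give $\bfu \in D'$ the colour of $(\bfu, \bfo)$. The \emph{fibre} of $\bfu$ is $\{\bfu\} \times D''$, and it is \emph{mixed} when it contains both colours. With $\bfe_i$ denoting the basis vectors, set \[h(\bfx) = f(\bfo, \bfx), \qquad R = \max_{D''} h = \sum_{i > k} m_i|f(\bfe_i)|, \qquad \rho = R/m.\] Rounding the coordinates of a point to the nearest integers changes $h$ by at most $\rho/2$.

We say that a real number $\tau$ \emph{fits} $\bfu$ \emph{with error} $\varepsilon$ when, for all $\bfx \in D''$, the point $(\bfu, \bfx)$ is black if $\tau + h(\bfx) > \varepsilon$ and white if $\tau + h(\bfx) < -\varepsilon$. If no error is specified, we mean $O(\rho)$. Our goal will be a linear function $\gamma$ on $\mathbb{R}^k$ such that $\gamma(\bfu)$ fits $\bfu$ for all $\bfu \in D'$.

For a black $\bfu$, let $\tau(\bfu)$ be the maximum of $-h(\bfx)$ over the black points $(\bfu, \bfx)$. So $0 \le \tau(\bfu) \le R$.

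\begin{lemma} \label{fit} The number $\tau(\bfu)$ fits $\bfu$ with error $4d\rho$, and $0$ fits $\bfo$ with the same error. \end{lemma}

\begin{myproof} By the definition of $\tau$ and antisymmetry, it suffices to show the following: If $(\bfu, \bfx)$ is black or the origin, and $\bfy \in D''$ satisfies $h(\bfy) - h(\bfx) > 4d\rho$, then $(\bfu, \bfy)$ is black. Divide the segment from $\bfx$ to $\bfy$ into $4d$ equal parts, and round the points of division. The resulting points lie in $D''$. Consecutive ones differ by at most $1/(2d) + 1/m \le 1/d$ in norm, and $h$ strictly increases along them. So we can move from $(\bfu, \bfx)$ to $(\bfu, \bfy)$ by steps. \end{myproof}

\begin{lemma} \label{add} Let $\bfu$ and $\bfv$ be black, with $\bfu + \bfv \in D'$. If the nonnegative numbers $\sigma$ and $\tau$ fit $\bfu$ and $\bfv$ with error $\varepsilon$, then $\sigma + \tau$ fits $\bfu + \bfv$ with error $2\varepsilon + 2\rho$. \end{lemma}

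\begin{myproof} Let $\delta = \varepsilon + \rho$ and $\bfx \in D''$. For each $0 \le \lambda \le 1$, rounding $\lambda\bfx$ gives a decomposition $\bfx = \bfx' + \bfx''$ in $D''$ with $h(\bfx')$ and $h(\bfx'')$ within $\rho$ of $\lambda h(\bfx)$ and $(1 - \lambda)h(\bfx)$.

Suppose that $\sigma + \tau + h(\bfx) < -2\delta$. Since $-h(\bfx) > (\sigma + \delta) + (\tau + \delta)$, we can choose $\lambda$ so that both of $\sigma + \lambda h(\bfx)$ and $\tau + (1 - \lambda)h(\bfx)$ are less than $-\delta$. Then $(\bfu, \bfx')$ and $(\bfv, \bfx'')$ are white, and so is their sum.

Suppose that $\sigma + \tau + h(\bfx) > 2\delta$. If $\sigma \le \delta$, then $(\bfu + \bfv, \bfx)$ is the sum of the black points $(\bfu, \bfo)$ and $(\bfv, \bfx)$. The case $\tau \le \delta$ is similar. Otherwise, take $\lambda = (\sigma - \delta)/(\sigma + \tau - 2\delta)$. Then both of $\sigma + \lambda h(\bfx)$ and $\tau + (1 - \lambda)h(\bfx)$ exceed $\delta$, and so $(\bfu, \bfx')$ and $(\bfv, \bfx'')$ are black. \end{myproof}

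\begin{lemma} \label{count} Suppose that $\gamma$ is linear, $\gamma(\bfu)$ fits $\bfu$ for all black $\bfu \in D'$, and there are $N$ mixed fibres. Then the defect is $O(N|D''|/m)$. \end{lemma}

\begin{myproof} By antisymmetry and Lemma \ref{fit}, $\gamma(\bfu)$ fits $\bfu$ for all $\bfu \in D'$, say with error $C\rho$, where $C > 0$. We can assume that $m > 2C$. Let $G(\bfu, \bfx) = (1 + 2C/m)\gamma(\bfu) + h(\bfx)$.

If the fibre of $\bfu$ is entirely black, then $\gamma(\bfu) \ge R - C\rho = (1 - C/m)R$. As $(1 + 2C/m)(1 - C/m) > 1$, the function $G$ is positive on this fibre. Likewise, it is negative on the entirely white fibres. If the fibre of $\bfu$ is mixed, then $|\gamma(\bfu)| \le R + C\rho \le 2R$. So, on this fibre, $G$ differs from $\gamma(\bfu) + h(\bfx)$ by at most $4C\rho$, and its sign gives the correct colour wherever $|G| > 5C\rho$.

Pick $i > k$ with $m_i|f(\bfe_i)| \ge R/d$. On each line in the direction $\bfe_i$, at most $10Cdm_i/m + 1 = O(m_i/m)$ integer points satisfy $|G| \le 5C\rho$. So each mixed fibre contains $O(|D''|/m)$ such points. Finally, perturb $G$ so that it becomes injective while keeping its nonzero signs on $D$. \end{myproof}

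The case $k = 3$ is now immediate. Here $D' = T$, and we use the list of Section \ref{thin}. Let $\gamma$ be the linear function which agrees with $\tau$ on the three generators. By Lemma \ref{fit} and ten applications of Lemma \ref{add}, $\gamma(\bfu)$ fits $\bfu$ for all black $\bfu$. Since $N \le 27$, the defect is $O(|S|/n_4)$.

From now on, let $k = 2$. The convex hull of a mixed fibre must meet $Z$, since otherwise either $f > t$ or $f < -t$ would hold all over it. By Lemma \ref{slab}, the points of $D'$ with mixed fibres therefore lie on $2J + 1$ lines. Hence $N = O(n_2)$, and $N|D''|/m = O(|S|/(n_1n_3))$, as required.

It remains to construct $\gamma$. This takes more care than before, because $D'$ may be large while we can afford only $O(1)$ successive applications of Lemma \ref{add}. We begin with the three-dimensional theorem of \cite{B}.

\begin{lemma} \label{three} There is a linear function $\gamma_0$ on $\mathbb{R}^2$ such that, for each black $\bfu \in D'$, we have $\gamma_0(\bfu) > 0$ and $\tau(\bfu) \ge \min\{\gamma_0(\bfu), R/2\} - \rho$. Moreover, if $\gamma_0(\bfu) \le R/2$, then $\gamma_0(\bfu)$ fits $\bfu$. \end{lemma}

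\begin{myproof} Let $\bfs \in D''$ have coordinates $\pm\lfloor m_i/m \rfloor$, with the signs of the $f(\bfe_i)$. Then $\rho/2 \le h(\bfs) \le \rho$, and $(\bfo, \bfs)$ is a step. Giving $(\bfu, j)$ the colour of $(\bfu, j\bfs)$, we obtain a valid colouring of $D' \times [-m; m]$. By \cite[Theorem 2]{B}, it is given by the sign of a linear function. The coefficient of $j$ is positive, and so we can scale this function to the form $\gamma_0(\bfu) + jh(\bfs)$.

Let $\bfu$ be black, and note that $mh(\bfs) \ge R/2$. Take the greatest $j$ with $jh(\bfs) \le \min\{\gamma_0(\bfu), R/2\}$. Then $0 \le j \le m$ and $(\bfu, -j\bfs)$ is black, which gives the lower bound on $\tau(\bfu)$. If $\gamma_0(\bfu) \le R/2$, take also the least $j$ with $jh(\bfs) \ge \gamma_0(\bfu)$. Then $j \le m$ and $(\bfu, -j\bfs)$ is white. By Lemma \ref{fit}, $\tau(\bfu) \le jh(\bfs) + 4d\rho \le \gamma_0(\bfu) + (4d + 1)\rho$. So $\gamma_0(\bfu)$ is within $O(\rho)$ of $\tau(\bfu)$, and it fits $\bfu$. \end{myproof}

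The black points of $D'$ lie in an open half-plane, and so they span a cone with two extreme rays. Let $\bfp$ and $\bfq$ be the primitive integer vectors on these rays. They belong to $D'$. Every point of $D'$ lies in this cone or in its negative, and so the triangle with vertices $\bfo$, $\bfp$, $-\bfq$ contains no further integer points. Thus $\bfp$ and $\bfq$ form a basis of $\mathbb{Z}^2$. The black points of $D'$ are its nonzero points $i\bfp + j\bfq$ with integers $i, j \ge 0$.

When $\max\{i, j\} \ge 2$, we can \emph{halve} such a point $\bfu = i\bfp + j\bfq$ by writing it as the sum of \[\lceil i/2 \rceil\bfp + \lceil j/2 \rceil\bfq \qquad \text{and} \qquad \lfloor i/2 \rfloor\bfp + \lfloor j/2 \rfloor\bfq.\] Both halves are black points of $D'$. Indeed, they equal $(\bfu \pm \bfr)/2$ with $\bfr \in \{\bfo, \bfp, \bfq, \bfp + \bfq\}$, so by convexity and symmetry it suffices to check that $\bfr \in D'$. The option $\bfr = \bfp + \bfq$ occurs only when $i, j \ge 1$, and then $\bfr$ lies in the triangle with vertices $\bfp$, $\bfq$, $\bfu$.

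Call $\bfp$ \emph{light} when $\gamma_0(\bfp) \le R/10$, and \emph{heavy} otherwise. Set $\gamma(\bfp) = \gamma_0(\bfp)$ in the former case, and $\gamma(\bfp) = \tau(\bfp)$ in the latter. Either way, $\gamma(\bfp)$ fits $\bfp$ and $0 < \gamma(\bfp) \le R$. For a heavy $\bfp$, Lemma \ref{three} gives $\gamma(\bfp) \ge R/10 - \rho \ge R/20$. Do the same for $\bfq$, and extend $\gamma$ linearly.

\begin{lemma} \label{final} For every black $\bfu \in D'$, the number $\gamma(\bfu)$ fits $\bfu$. \end{lemma}

\begin{myproof} Write $\bfu = i\bfp + j\bfq$. We consider three cases.

Suppose first that $\gamma(\bfu) \le 3R$ and no heavy vector has a nonzero coefficient in $\bfu$. Then $\gamma = \gamma_0$ on $\bfu$ and on all pieces obtained from it by halving. Halving a piece of value $v$ gives pieces of value at most $v/2 + R/10$, while a piece which cannot be halved has value at most $R/5$. So, after four rounds of halving, all pieces have values less than $R/2$. We conclude by Lemmas \ref{three} and \ref{add}.

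Suppose next only that $\gamma(\bfu) \le 3R$. The coefficient of a heavy vector in $\bfu$ is at most $60$. After six rounds of halving, it is at most $1$ in every piece. By Lemma \ref{add}, it suffices to treat these pieces. Up to swapping $\bfp$ and $\bfq$, a piece not covered by the first case has the form $\bfp + j'\bfq$, where either $j' \le 1$ or $\bfq$ is light. If $j' \le 1$, we need at most one application of Lemma \ref{add}. Otherwise, the smaller half $\lfloor j'/2 \rfloor\bfq$ of this piece is covered by the first case. We obtain the piece from $\bfp$ by adding this half twice, and then adding $\bfq$ if $j'$ is odd. The partial sums lie in $D'$ by convexity, and so three applications of Lemma \ref{add} suffice.

Suppose finally that $\gamma(\bfu) > 3R$. We show by induction on $i + j$ that the fibre of $\bfu$ is entirely black, which implies the claim. Since $\gamma(\bfp + \bfq) \le 2R$, we can halve $\bfu$ into $\bfu' + \bfu''$ with $\gamma(\bfu') > 3R/2$. The fibre of $\bfu'$ is entirely black. This follows from the induction hypothesis when $\gamma(\bfu') > 3R$. Otherwise it follows from the second case, as the error $O(\rho)$ is less than $R/2$ for large $m$. Adding the black point $(\bfu'', \bfo)$, we see that the fibre of $\bfu$ is entirely black as well. \end{myproof}

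Lemmas \ref{count} and \ref{final} settle the case $k = 2$, and Theorem \ref{dt} is proved.

\section{Further Work} \label{further}

It is also asked in \cite{B} whether translation orders on higher-dimensional grids always have simple descriptions. The discussion after Lemma \ref{short} gives one affirmative answer: However long the sides are, the order is described by a single linear function and $(2d)^d$ thresholds, one for each cell. How many thresholds are really needed?

We have made no attempt to optimise the constants $C_d$ and $C'_d$. When all sides are small, the upper bound of Theorem \ref{dt} is trivial, and the dependence on $d$ becomes the whole problem. For instance, we know that $\Delta(\{0, 1\}^d) \ge 2^{d - 6}$ for $d \ge 5$, while there are about $3^d/2$ pairs of offsets. What is the correct exponential growth rate?

\end{document}
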